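\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\TT{\mathbb{T}}
\def\EE{\mathcal{E}}
\def\Seq{\mathcal{S}}
\def\KK{\mathcal{K}}
\def\e{\varepsilon}
\def\Leb{\mathrm{Leb}}

\begin{document}
\title{Density of hyperbolicity for sequences of interval maps\\ and forced one-dimensional dynamics
\footnote{2020 MSC. 37E05, 37C60, 37C20, 37H12. Keywords: non-autonomous iteration, density of hyperbolicity, Axiom A, logistic map, skew products, random dynamics.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the iteration of interval maps which change with time. We prove that for every $1\leq r\leq\infty$, hyperbolic sequences are open and dense, in the uniform topology, among relatively compact sequences of $C^r$ interval maps. For $C^\infty$ maps it is enough to add an arbitrarily small constant at each step, whatever the number and the order of the critical points. The result therefore holds within the real quadratic family and the logistic family. It also follows that every $C^\infty$ interval map becomes Axiom A under a suitable, arbitrarily small, periodic additive forcing. The same statements hold for circle maps with critical points, while density fails if coverings are allowed. For maps forced by an aperiodic homeomorphism of a compact metric space, we prove that hyperbolicity is dense exactly when the space is totally disconnected. For measurable aperiodic forcing it is always dense.
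\end{abstract}

\section{Introduction}
This paper is about compositions $f_n\circ\cdots\circ f_1$ of one-dimensional real maps, where the map is allowed to depend on time in an arbitrary way. Our subject is the {\bf density of hyperbolicity}: can every such system be made hyperbolic by a perturbation which is uniformly small over all times?

For a single map, this is the real part of Smale's eleventh problem (\cite{Sm}). The $C^1$ case goes back to M. Jakobson (\cite{J}), and the real quadratic family was treated by J. Graczyk and G. \'Swi\c{a}tek (\cite{GS}) and by M. Lyubich (\cite{L}). The problem was solved in every smoothness class by O. Kozlovski, W. Shen and S. van Strien (\cite{KSS}), using the rigidity of real polynomials. These theorems do not decide the question for sequences. A sequence of hyperbolic maps need not be hyperbolic, and a general sequence is not a uniform limit of periodic ones.

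For time-dependent {\em linear} systems, density theorems begin with the work of V. Millionshchikov (\cite{Mi}); see also \cite{ABD}. For sequences of complex polynomials, hyperbolicity was studied by O. Sester (\cite{Se}) and M. Comerford (\cite{C1}), and Comerford showed that the no invariant line fields conjecture fails for sequences (\cite{C2}). J. E. Forn\ae ss and N. Sibony (\cite{FS}) and H. Sumi (\cite{Su}) showed how complex noise drives almost every orbit to an attractor, by arguments which rest on Montel's theorem. On the real side, small changes of a parameter can stabilize individual cycles of a chaotic map, either by feedback (\cite{OGY}) or by periodic forcing (\cite{LS}). Hyperbolicity requires control of all orbits at once. We know of no earlier density theorem for sequences of real maps with critical points, even for $x^2+c_n$.

To state the results, let $M$ be either $I=[0,1]$ or $\TT=\RR/\ZZ$, and let $r\in\NN\cup\{\infty\}$. For a sequence $f=(f_n)_{n\in\ZZ}$ of self-maps of $M$, we write $f_{n,k}:=f_{n+k-1}\circ\cdots\circ f_n$.

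\begin{df} We work in the following spaces.
\begin{itemize}
\item $\EE^r(I)$ is the space of $C^r$ maps $I\to(0,1)$, with the $C^r$ topology.
\item $\EE^r(\TT)$ is the space of $C^r$ maps $\TT\to\TT$ having at least one critical point, with the $C^r$ topology.
\item $\Seq^r(M)$ is the space of sequences $(f_n)_{n\in\ZZ}$ whose terms lie in some compact subset of $\EE^r(M)$, with the topology of $C^r$ convergence, uniformly in $n$.
\end{itemize}
\end{df}

\begin{df}\label{d:hyp}
Let $N\in\NN$. A sequence $f$ of $C^1$ self-maps of $M$ is {\bf $N$-hyperbolic} if for all $n\in\ZZ$ and $x\in M$,
\begin{equation}\label{eq:H}
|f_{n,N}'(x)|\geq2\qquad\text{or}\qquad|f_{n+N,N}'(f_{n,N}(x))|\leq\tfrac12 .
\end{equation}
It is {\bf hyperbolic} if it is $N$-hyperbolic for some $N$.
\end{df}

Thus an orbit which once fails to expand contracts for ever after. This condition gives the familiar picture.

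\begin{lem}\label{l:basic}
Let $\KK\subset\EE^1(M)$ be compact and let $N\in\NN$. There are $c,\delta,\eta>0$ such that every $N$-hyperbolic sequence $f\in\KK^\ZZ$ has the following properties.
\begin{enumerate}
\item For each $k\in\NN$, condition \eqref{eq:H} holds with $kN$, $2^k$, $2^{-k}$ in place of $N$, $2$, $\frac12$.
\item There are compact sets $\Lambda_n\subset M$ with $f_n^{-1}(\Lambda_{n+1})=\Lambda_n$ and $|f_{n,k}'|\geq c\,2^{k/N}$ on $\Lambda_n$ for all $k\geq1$.
\item If $x\notin\Lambda_n$, there is $m\geq0$ such that $|f_{n+m,kN}'|\leq(3/4)^k$ on the $\delta$-neighborhood of $f_{n,m}(x)$ for all $k\geq1$. If $x$ is a critical point of $f_n$, one can take $m=N$.
\item Every sequence $g$ in $\EE^1(M)$ with $\sup_n d_{C^1}(f_n,g_n)\leq\eta$ is $2N$-hyperbolic.
\end{enumerate}
If the sequence is constant, then its common term is Axiom A: there are finitely many hyperbolic attracting cycles, and the complement of their basins is an expanding set.
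\end{lem}

Conversely, an Axiom A map satisfies \eqref{eq:H} for large $N$, since each orbit is uniformly expanded until a bounded time before it enters a trapping neighborhood of the attracting cycles.

Our perturbations consist of adding constants. For this we need a weak restriction on the critical values.

\begin{df}
A compact set $\KK\subset\EE^1(M)$ is {\bf thin} if for every $A\in\NN$ there is an integer $b\geq A$ such that the critical values of each $f\in\KK$ can be covered by $b$ open intervals of radius $b^{-A}$.
\end{df}

\begin{lem}\label{l:thin}
A compact subset of $\EE^1(M)$ whose elements have a bounded number of critical values is thin. Every compact subset of $\EE^\infty(M)$ is thin.
\end{lem}

Here is the first main result.

\begin{thm}\label{t:main}
The following statements \ref{main1}--\ref{main4} are true.
\begin{enumerate}
\item\label{main1} {\bf (Density of hyperbolicity)} For $M=I$ or $\TT$ and for every $r\in\NN\cup\{\infty\}$, the hyperbolic sequences form an open and dense subset of $\Seq^r(M)$.
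\item\label{main2} Let $\KK\subset\EE^1(M)$ be compact and thin, and let $\e>0$. There is $N\in\NN$ such that for every $f\in\KK^\ZZ$ there are constants $a_n\in[-\e,\e]$ for which $(f_n+a_n)_{n\in\ZZ}$ belongs to $\Seq^1(M)$ and is $N$-hyperbolic.
\item\label{main3} There is $p_0=p_0(\KK,\e)$ such that if, in statement \ref{main2}, we have $p\geq p_0$ and $f_{n+p}=f_n$ for all $n$, then we can take $a_{n+p}=a_n$ for all $n$. In particular, for $f\in\EE^\infty(M)$, $\e>0$ and every large $p$, there are $a_1,\ldots,a_p\in[-\e,\e]$ such that
$$(f+a_p)\circ\cdots\circ(f+a_1)$$
is Axiom A.
\item\label{main4} The critical point required in $\EE^r(\TT)$ cannot be dispensed with. There is a sequence formed from two real-analytic coverings of $\TT$ which is not a uniform $C^1$ limit of hyperbolic sequences.
\end{enumerate}
\end{thm}

\begin{rem}
The dependence of $a_n$ on $n$ is essential, and the $a_n$ cannot be chosen independently at random. Indeed, let $f\in\EE^\infty(I)$ satisfy $f(x)=1-x$ on $[\frac14,\frac34]$. For every small $a$, the map $f+a$ has an interval of neutral periodic points. A small i.i.d.\ sequence $(a_n)$ almost surely has arbitrarily long stretches on which it is as nearly constant as we wish, so $(f+a_n)$ is not hyperbolic either. Note also that statement \ref{main4} has no counterpart for a single circle map (\cite{KSS}).
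\end{rem}

Since only constants are added, the perturbation stays inside the classical families.

\begin{thm}\label{t:fam}
Let $\e>0$.
\begin{enumerate}
\item Let $(P_n)_{n\in\ZZ}$ be real polynomials with bounded degrees and bounded coefficients, for example $P_n(x)=x^2+c_n$ with $(c_n)$ bounded. Let $J\subset\RR$ be a compact interval. There are $a_n\in[-\e,\e]$ and $N\in\NN$ such that $(P_n+a_n)$ satisfies \eqref{eq:H} along every orbit segment of $2N$ steps contained in $J$.
\item Let $(s_n)_{n\in\ZZ}$ lie in a compact subset of $(1,4)$. There are $\tilde s_n$ with $|\tilde s_n-s_n|\leq\e$ and a compact interval $J\subset(0,1)$ such that the maps $\tilde s_nx(1-x)$ send $J$ into itself, every orbit in $(0,1)$ enters $J$, and the sequence is hyperbolic on $J$.
\end{enumerate}
\end{thm}

We turn to maps which are driven by another dynamical system. The perturbation must then be a function of the state of that system.

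\begin{df}
Let $\sigma:X\to X$ be a bijection. A family $(f_\omega)_{\omega\in X}$ in $\EE^1(M)$ defines the skew product $(\omega,x)\mapsto(\sigma\omega,f_\omega(x))$. The family is {\bf hyperbolic over $\sigma$} if there is $N$ such that $(f_{\sigma^n\omega})_{n\in\ZZ}$ is $N$-hyperbolic for every $\omega\in X$. We call $\sigma$ {\bf aperiodic} if it has no periodic point.
\end{df}

\begin{thm}\label{t:forced}
In statements \ref{f1} and \ref{f2}, let $\KK\subset\EE^1(M)$ be compact and thin, and let $\e>0$.
\begin{enumerate}
\item\label{f1} Let $\sigma$ be an aperiodic Borel automorphism of a standard Borel space $X$, and let $\omega\mapsto f_\omega\in\KK$ be Borel. There is a Borel function $a:X\to[-\e,\e]$ with finitely many values such that $(f_\omega+a(\omega))$ is hyperbolic over $\sigma$.
\item\label{f2} If moreover $X$ is a totally disconnected compact metric space, $\sigma$ is a homeomorphism and $\omega\mapsto f_\omega$ is continuous, then $a$ can be taken locally constant.
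\item\label{f3} Let $\sigma$ be an aperiodic homeomorphism of a compact metric space $X$, and let $r\in\NN\cup\{\infty\}$. The families which are hyperbolic over $\sigma$ are dense in $C(X,\EE^r(I))$ if and only if $X$ is totally disconnected.
\end{enumerate}
\end{thm}

\begin{rem}
The proofs use neither complex extensions nor the Schwarzian derivative. The starting point is that one sequence of small constants can contract finitely many given orbits simultaneously (Lemma~\ref{l:sim}). For this we integrate the parameter derivative of a monotone family, a device familiar from circle maps and from Kotani theory (cf.\ \cite{DS}). Among sufficiently many orbits some are close and can be merged. We can therefore maintain a trap with a bounded number of components, and feed new intervals into it at a fixed rate (Lemma~\ref{l:round}).

We choose these intervals by an exponential weighting of the Erd\H{o}s--Selfridge type (\cite{ES}). This captures each critical orbit in bounded time and captures Lebesgue measure exponentially fast. An argument in the spirit of Pliss's lemma (\cite{P}) then shows that the remaining orbits expand. To obtain periodic and stationary perturbations, we glue long blocks by an elementary case of the Lov\'asz local lemma (\cite{EL}), using markers as in \cite{K}. All of these steps are proved below.
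\end{rem}

Section~\ref{Proofs} contains the proofs of the lemmas and theorems stated above.

\section{Proofs of the main results}\label{Proofs}
We denote by $B(x,\rho)$ the closed ball in $M$, by $B(S,\rho)$ the union of these balls over $x\in S$, and by $\Leb$ the Lebesgue measure on $M$. For a compact set $\KK\subset\EE^1(M)$ we fix $L\geq2$ with $|f'|\leq L$ for all $f\in\KK$. We often use the fact that the derivatives of compositions of a bounded number of elements of a compact subset of $\EE^1(M)$ are equicontinuous.

\subsection{Proofs of Lemmas~\ref{l:basic} and \ref{l:thin}}

\begin{proof}[Proof of Lemma~\ref{l:basic}]
Fix an orbit starting at time $n$. For $m\geq n$, let $d(m)$ be the absolute value of its derivative over the $N$ steps beginning at time $m$. By \eqref{eq:H},
\begin{equation}\label{eq:forever}
d(m)<2\quad\Longrightarrow\quad d(m+jN)\leq\tfrac12\ \text{ for all }j\geq1 .
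\end{equation}
This gives statement 1. Statement 4 follows from statement 1 with $k=2$ and equicontinuity.

Let $\Lambda_n$ be the compact set of initial points for which $d(m)\geq2$ for all $m\geq n$. If $d(m)\geq2$ for all $m>n$, then $d(n)\geq2$ by \eqref{eq:forever}. Hence $f_n^{-1}(\Lambda_{n+1})=\Lambda_n$. Rounding $k$ up to a multiple of $N$ gives statement 2 with $c=L^{-N}$. Choose $\delta$ such that $|f_{m,N}'(y)|\leq\frac12$ implies $|f_{m,N}'|\leq\frac34$ on $B(y,\delta)$. Then statement 3 follows from \eqref{eq:forever}.

Finally, let $f_n=F$ for all $n$, and let $x\notin\Lambda_0$. With $m$ as in statement 3, put $y_j=F^{m+jN}(x)$. There are $i$ and $j\geq i+3$ with $y_j\in B(y_i,\delta/2)$. Then $F^{(j-i)N}$ is a contraction of $B(y_i,\delta)$ into itself. So $x$ is attracted to a hyperbolic attracting cycle whose basin contains a ball of radius $\delta$. There are only finitely many such cycles.
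\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:thin}]
The first assertion is clear. The second is a simple case of the quantitative Sard theorem (\cite{Y}). Let $k=A+1$ and divide $M$ into $p$ equal intervals. On each of them there is a polynomial $Q$ of degree at most $k-2$ with $|f'-Q|\leq Cp^{1-k}$, where $C$ depends only on $\KK$ and $k$. The critical points of $f$ in this interval lie in $\{|Q|\leq Cp^{1-k}\}$, which has at most $k$ components. On each component $|f'|\leq2Cp^{1-k}$, so its image has length at most $2Cp^{-k}$. It suffices to take $b=kp$ with $p$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Fix a compact set $\KK\subset\EE^1(M)$ and $\e>0$. Decreasing $\e$, we assume that
$$\KK_\e:=\{f+a\mid f\in\KK,\ |a|\leq\e\}$$
is contained in $\EE^1(M)$. This set is compact.

\begin{df}
A {\bf word} of length $t$ is an element $w=(f_1,\ldots,f_t)\in\KK^t$. A {\bf control} for $w$ is an element $a\in[-\e,\e]^t$. We put $G_{w,a}:=(f_t+a_t)\circ\cdots\circ(f_1+a_1)$.
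\end{df}

Everything else rests on the next lemma.

\begin{lem}\label{l:sim}
Let $(f_1,f_2,\ldots)\in\KK^\NN$, let $S\subset M$ be finite and let $\eta>0$. There are $t\geq1$ and a control $a$ for $w=(f_1,\ldots,f_t)$ such that $|G_{w,a}'|<\eta$ on $S$.
\end{lem}
\begin{proof}
We use induction on $\sharp S$, the case $S=\emptyset$ being trivial. Suppose that some control $a$ for an initial word $w$ of length $t$ gives $G_{w,a}'(x)=0$ at a point $x\in S$. Apply the induction hypothesis to $(f_{t+1},f_{t+2},\ldots)$, the set $G_{w,a}(S\setminus\{x\})$ and the number $\eta L^{-t}$. The concatenation of the two controls is as required.

We may thus assume that these derivatives never vanish on $S$. Since $[-\e,\e]^t$ is connected, the vector of signs of $G_{w,a}'$ on $S$ depends only on $t$. Choose times $n_1<n_2<\cdots$ at which this vector is the same. For $u\in[-\e,\e]$, use the control which equals $u$ at the times $n_i$ and $0$ at all other times. Let $G_{k,u}$ be the resulting composition of length $n_k$, and for $x\in S$ put
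$$D_k=|G_{k,u}'(x)|,\qquad H_k=\sum_{i=1}^k\frac1{D_i},\qquad \Phi_k(x,u)=D_kH_k .$$
By the chain rule and the choice of the times,
$$\frac{\partial}{\partial u}G_{k,u}(x)=\sum_{i=1}^k\frac{G_{k,u}'(x)}{G_{i,u}'(x)}=\Phi_k(x,u)>0 .$$
If $M=\TT$, the path $u\mapsto G_{k,u}(x)$ misses the critical points of $f_{n_k+1}$, by our assumption. So in both cases this path is monotone in an interval of length at most $1$, and
\begin{equation}\label{eq:int}
\int_{-\e}^{\e}\Phi_k(x,u)\,du\leq1 .
\end{equation}

Let $Q=\sharp S/\e$ and $m\in\NN$. By \eqref{eq:int}, there is $u$ with $\sum_{k=1}^{2m}\sum_{x\in S}\Phi_k(x,u)\leq mQ$. Fix this $u$. Call an index $k\leq2m$ good if $\Phi_k(x,u)\leq Q$ for all $x\in S$. There are at least $m$ good indices. For every good $k\geq2$ and every $x\in S$,
$$H_{k-1}=H_k\Bigl(1-\frac1{\Phi_k(x,u)}\Bigr)\leq e^{-1/Q}H_k .$$
The sequence $H_k$ increases, and $H_1\geq L^{-n_1}$. Hence the largest good index $k$ satisfies
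$$D_k=\frac{\Phi_k(x,u)}{H_k}\leq QL^{n_1}e^{-(m-1)/Q}\qquad\text{for every }x\in S .$$
This is less than $\eta$ when $m$ is large.
\end{proof}

\begin{lem}\label{l:unif}
For each $k\in\NN$ there are $r_k\in(0,1]$ and numbers $e_k(t)$, tending to $0$ as $t\to\infty$, with the following property. For every word $w$ of length $t$ and every $S\subset M$ with $\sharp S\leq k$, there is a control $a$ such that $|G_{w,a}'|\leq e_k(t)$ on $B(S,r_k)$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{l:sim} with $\eta=\frac12$ at each point of the compact space $\KK^\NN\times M^k$. The control obtained also works on a neighborhood of that point. A finite subcover gives $r_k\in(0,1]$ and $T_k\in\NN$ such that for every sequence and every $S$ with $\sharp S\leq k$, some control of length at most $T_k$ yields a composition $G$ with $|G'|\leq\frac12$ on $B(S,r_k)$.

Since $G(B(S,r_k))\subset B(G(S),r_k)$, the procedure can be repeated with $G(S)$. Extend $w$ to an infinite sequence, repeat the procedure as long as the total length does not exceed $t$, and fill the remaining places with zeros. We obtain the lemma with $e_k(t)=L^{T_k}2^{1-t/T_k}$.
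\end{proof}

\begin{lem}\label{l:round}
There are $K,R\in\NN$ and $\rho\in(0,\frac14]$ with the following property. For every word $w$ of length at least $R$ and every $S\subset M$ with $\sharp S\leq K+2$, there are a control $a$ and a set $S^*\subset M$ with $\sharp S^*\leq K$ such that
$$|G_{w,a}'|\leq\tfrac12\ \text{ on }B(S,2\rho),\qquad G_{w,a}(B(S,2\rho))\subset B(S^*,\rho).$$
\end{lem}
\begin{proof}
Let $K=2\lceil1/r_1\rceil$. Choose $t_*$ with $e_1(t_*)\leq r_K/2$, and put $\rho=r_KL^{-t_*}/4$. Choose $R>t_*$ such that $e_K(t-t_*)\leq\rho$ for all $t\geq R$.

We may assume that $\sharp S=K+2$. Then three points of $S$ lie in an interval of length at most $r_1$. Apply Lemma~\ref{l:unif} with $k=1$ to one of these three points and the first $t_*$ letters of $w$, and let $G$ be the resulting composition. The images of the other two points lie within $r_K/2$ of the image of the first. Hence $G(S)\subset B(\tilde S,r_K/2)$ for a set $\tilde S$ with $\sharp\tilde S\leq K$. By the choice of $\rho$, we get $G(B(S,2\rho))\subset B(\tilde S,r_K)$.

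Now apply Lemma~\ref{l:unif} with $k=K$ to $\tilde S$ and the rest of $w$, and let $S^*$ be the image of $\tilde S$. The inclusion in the lemma follows. On $B(S,2\rho)$ the total derivative is at most $L^{t_*}\rho\leq\frac12$ in absolute value.
\end{proof}

We next formulate a condition on two consecutive words which will imply hyperbolicity.

\begin{df}
Let $\kappa\in(0,1)$, and let $a$ be a control for $w=(f_1,\ldots,f_\ell)$. An {\bf orbit} of $(w,a)$ is a sequence $x_i,\ldots,x_\ell$ in $M$, where $0\leq i<\ell$, such that $x_n=f_n(x_{n-1})+a_n$ for $i<n\leq\ell$. The orbit is {\bf weak} if
\begin{itemize}
\item[(a)] $|f_n'(x_{n-1})|<\kappa$ for some $n$ with $i<n\leq\ell$, or
\item[(b)] $i=0$ and $|G_{w,a}'(x_0)|<2$.
\end{itemize}
The ordered pair $(w,a),(\hat w,\hat a)$ is {\bf compatible} if $|G_{\hat w,\hat a}'(x_\ell)|\leq\frac12$ for every weak orbit of $(w,a)$.
\end{df}

\begin{prop}\label{p:block}
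Suppose that $\KK$ is thin. There are $\kappa\in(0,1)$ and $T\in\NN$, and for each word of length at least $T$ a random control with finitely many values, such that the following holds. If two such words $w,\hat w$ receive their controls $a,\hat a$ independently, then $(w,a),(\hat w,\hat a)$ is compatible with probability at least $31/32$.
\end{prop}
\begin{proof}
{\bf Choice of constants.} Take $K,R,\rho$ from Lemma~\ref{l:round}. Fix a finite set $\Gamma\subset M$ with $B(\Gamma,\rho)=M$ and $q:=\sharp\Gamma\geq2$. Put
$$\theta=1-\frac1q,\qquad\lambda=\theta^{-1/8},\qquad C_0=\frac2{1-\sqrt\theta},\qquad L_1=L^{2R}.$$
Let $A\geq2$ be an integer, and let $b\geq A$ be given by thinness. Let $t,t_0,t_1$ be the least positive integers with
$$\theta^t\leq b^{-2},\qquad\lambda^{4t_0}>2RbC_0,\qquad2^{t_1}\geq2L_1^t,$$
and put $\rho_1=\rho L_1^{-t}$. The three integers are at most $C_1\log b$, where $C_1$ does not depend on $A$ or $b$. So we can fix $A$ so large that
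\begin{equation}\label{eq:const}
\bigl(K+2Rb(t_0+t_1)\bigr)\theta^t\leq\frac1{32},\qquad 2b^{-A}L_1^{t_0+t_1}\leq\rho_1 .
\end{equation}

There are $\kappa\in(0,1)$ and, for each $f\in\KK$, a set $V(f)\subset f(M)$ of at most $b$ points such that
\begin{equation}\label{eq:V}
|f'(x)|<\kappa\quad\Longrightarrow\quad f(x)\in B(V(f),2b^{-A}).
\end{equation}
Indeed, let $O$ be a union of $b$ open intervals of radius $b^{-A}$ containing the critical values of some $h\in\KK$. The continuous function $|h'(x)|+\mathrm{dist}(h(x),M\setminus O)$ is positive on $M$. Hence for all $f$ near $h$, the points at which $|f'|$ is below some positive threshold are mapped into $O$. Compactness of $\KK$ gives a common threshold $\kappa$. To form $V(f)$, take one point of $f(M)$ in each of the $b$ intervals which meets $f(M)$.

\smallskip
{\bf The random control.} Let $w$ have length $\ell\geq R$ and let $m=\lfloor\ell/R\rfloor$. Cut $w$ into $m$ consecutive subwords, called rounds. The first $m-1$ have length $R$, and the last has length less than $2R$. Let $\xi_1,\ldots,\xi_m$ be independent and uniformly distributed on $\Gamma$.

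We shall define the control round by round, together with sets $S_j$ of at most $K$ points and measures $\nu_j$ of mass at most $2$. Let $G_j$ denote the composition over round $j$. For $0\leq i\leq j\leq m$, write $G_{i,j}=G_j\circ\cdots\circ G_{i+1}$, which is the identity if $i=j$, and set
$$U_j=B(S_j,\rho),\qquad U_j^+=B(S_j,2\rho),\qquad
\mu_j=\Bigl(\sum_{i=0}^j\lambda^{4(j-i)}(G_{i,j})_*\nu_i\Bigr)\Big|_{M\setminus U_j}.$$
We start with $S_0=\emptyset$ and $\nu_0=\Leb$. Suppose that $j-1$ rounds are complete. Choose $\zeta_j\in\Gamma$ such that $\mu_{j-1}(B(\zeta_j,\rho))\geq\mu_{j-1}(M)/q$. Apply Lemma~\ref{l:round} to round $j$ and the set $S_{j-1}\cup\{\xi_j,\zeta_j\}$. This gives the control on this round and the set $S_j$, and
\begin{equation}\label{eq:trap}
G_j\ \text{ maps }\ U_{j-1}^+\cup B(\{\xi_j,\zeta_j\},2\rho)\ \text{ into }U_j,\ \text{ with }|G_j'|\leq\tfrac12\text{ there.}
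\end{equation}
For each time $n$ in round $j$, follow the points of $V(f_n)+a_n$ to the end of the round. Let $W_j$ be the set of all points so obtained. Then $\sharp W_j\leq2Rb$, and we put
$$\nu_j=\Leb+\frac1{2Rb}\sum_{v\in W_j}\delta_v .$$
All choices in round $j$ are fixed once and for all as functions of $w$ and $\xi_1,\ldots,\xi_j$. Claims 1--3 below hold for every value of $(\xi_1,\ldots,\xi_m)$.

\smallskip
{\bf Claim 1.} For $0\leq i\leq j\leq m$,
\begin{equation}\label{eq:escape}
\Leb\{y\in M\mid G_{i,j}(y)\notin U_j\}\leq C_0\lambda^{-4(j-i)} .
\end{equation}
Moreover, $G_{i,i+t_0}(W_i)\subset U_{i+t_0}$ whenever $1\leq i\leq m-t_0$.

Indeed, by \eqref{eq:trap}, mass which lies in $U_{j-1}$ or in $B(\zeta_j,\rho)$ does not contribute to $\mu_j$. Therefore
$$\mu_j(M)\leq\lambda^4\theta\,\mu_{j-1}(M)+2=\sqrt\theta\,\mu_{j-1}(M)+2,$$
and so $\mu_j(M)\leq C_0$ for all $j$. This gives \eqref{eq:escape}. A point of $W_i$ which is not mapped into $U_{i+t_0}$ would contribute $\lambda^{4t_0}/(2Rb)>C_0$ to the mass of $\mu_{i+t_0}$. Claim 1 follows.

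\smallskip
{\bf Claim 2.} There is $c>0$, independent of $w$ and of the $\xi_j$, with the following property. Suppose that an orbit starts at time $0$ at a point $y_0$ and does not satisfy (a). If $p\leq m$ and $G_{0,p}(y_0)\notin U_p^+$, then $|G_{0,p}'(y_0)|\geq c\lambda^p$.

To see this, put $\kappa_1=\kappa^{2R}$, $y_j=G_{0,j}(y_0)$ and $D_j=|G_{0,j}'(y_0)|$. Then $|G_j'(y_{j-1})|\geq\kappa_1$. By equicontinuity there is $\delta\in(0,\rho]$, independent of the word, the control and the orbit, such that
$$|G_j'|\leq\lambda\,|G_j'(y_{j-1})|\quad\text{on }B(y_{j-1},\delta).$$
Choose $i\in\{0,\ldots,p\}$ which maximizes $D_i\lambda^{-i}$. Then $D_i\geq\lambda^i$, and $D_j/D_i\leq\lambda^{j-i}$ for $i\leq j\leq p$. Let $E=B(y_i,\delta\lambda^{-2(p-i)})$. By induction on $j=i,\ldots,p$, we have
$$|G_{i,j}'|\leq\lambda^{j-i}D_j/D_i\leq\lambda^{2(j-i)}\ \text{ on }E,\qquad G_{i,j}(E)\subset B(y_j,\delta).$$
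As $y_p\notin U_p^+$ and $\delta\leq\rho$, the set $G_{i,p}(E)$ misses $U_p$. Now \eqref{eq:escape} gives $\delta\lambda^{-2(p-i)}\leq C_0\lambda^{-4(p-i)}$. Thus $p-i\leq p_1:=\log(C_0/\delta)/(2\log\lambda)$, and
$$D_p\geq\kappa_1^{p-i}D_i\geq(\kappa_1/\lambda)^{p_1}\lambda^p .$$
This is Claim 2.

\smallskip
Choose $m_0>t+t_0+t_1$ such that
\begin{equation}\label{eq:m0}
c\,\lambda^{m_0-t_1}\kappa_1^{t_1}\geq2,\qquad L_1^t\,2^{-(m_0-t)}\leq\tfrac12,
\end{equation}
and put $T=m_0R$. From now on $\ell\geq T$, so that $m\geq m_0$. Let $p=m-t_1$ and
$$F=G_{p,m}(S_p)\cup\bigcup_{p-t_0<j\leq m}G_{j,m}(W_j).$$
Then $\sharp F\leq K+2Rb(t_0+t_1)$.

\smallskip
{\bf Claim 3.} Every weak orbit ends in $B(F,\rho_1)$.

First consider an orbit which lies in $U_p^+$ at the end of round $p$. By \eqref{eq:trap}, it ends within $2\rho\,2^{-t_1}\leq\rho_1$ of $G_{p,m}(S_p)$, as required.

Next, suppose that an orbit satisfies (a) at a time in round $j$. By \eqref{eq:V}, at the end of this round it is within $2b^{-A}L_1$ of a point $v\in W_j$. If $j>p-t_0$, then $m-j<t_0+t_1$, and by \eqref{eq:const} the orbit ends within $\rho_1$ of $G_{j,m}(v)\in F$. If $j\leq p-t_0$, then at the end of round $j+t_0$ it is within $\rho_1\leq\rho$ of $G_{j,j+t_0}(v)$. By Claim 1 it then lies in $U_{j+t_0}^+$. Hence it lies in $U_p^+$ at the end of round $p$, and the first case applies.

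Finally, suppose that an orbit satisfies (b) but not (a). If it were outside $U_p^+$ at the end of round $p$, then Claim 2 and \eqref{eq:m0} would give $|G_{0,m}'(x_0)|\geq c\lambda^p\kappa_1^{t_1}\geq2$, contrary to (b). So the first case applies again, and Claim 3 is proved.

\smallskip
{\bf The probability of compatibility.} Condition on the control of $w$, so that $F$ is fixed. We mark with a hat the objects belonging to $\hat w$. For $y\in F$, the point $\hat G_{0,j-1}(y)$ is determined by $\hat\xi_1,\ldots,\hat\xi_{j-1}$. Given these, it lies in $B(\hat\xi_j,\rho)$ with probability at least $1/q$. By \eqref{eq:trap}, the event $\hat G_{0,t}(y)\notin\hat U_t$ therefore has probability at most $\theta^t$. By \eqref{eq:const}, we have $\hat G_{0,t}(F)\subset\hat U_t$ with probability at least $31/32$.

In that event, $\hat G_{0,t}(B(F,\rho_1))\subset\hat U_t^+$ by the definition of $\rho_1$. Hence, by \eqref{eq:trap} and \eqref{eq:m0},
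$$|G_{\hat w,\hat a}'|\leq L_1^t\,2^{-(\hat m-t)}\leq\tfrac12\quad\text{on }B(F,\rho_1).$$
By Claim 3, the pair is compatible.
\end{proof}

In the next two lemmas $\KK$ is thin, $f\in\KK^\ZZ$, and $\ZZ$ is cut into intervals of lengths in $[T,2T]$, which we call {\bf blocks}. Each block carries a word, and hence a random control. A value of this random control is {\bf safe} if, for each of the two neighboring blocks, it is incompatible with the random control of that block with probability at most $1/8$. Here each pair is taken in the order of time.

\begin{lem}\label{l:select}
Suppose that safe controls have been assigned to none, one or both of the neighbors of a block. Then the block has a safe control which is compatible with the assigned ones.
\end{lem}
\begin{proof}
By Proposition~\ref{p:block} and Markov's inequality, the random control of the block is unsafe with probability at most $2\cdot8/32=1/2$. Each assigned neighbor excludes a set of probability at most $1/8$. The total is at most $3/4$.
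\end{proof}

\begin{lem}\label{l:glue}
There is $N=N(\KK,\e)$ such that if $(a_n)_{n\in\ZZ}$ makes every pair of consecutive blocks compatible, then $(f_n+a_n)$ is $N$-hyperbolic.
\end{lem}
\begin{proof}
Consider an orbit starting at time $n$. If its part in some block is weak, then its derivative over the next block is at most $\frac12$ in absolute value. So its part in the next block is weak too, and the same bound holds over every later block.

An interval of $N$ consecutive times contains at least $N/(2T)-2$ whole blocks, and at most $4T$ of its times lie outside them. If the orbit is weak in some block which meets $[n,n+N)$, then the absolute value of its derivative over $[n+N,n+2N)$ is at most $L^{4T}2^{2-N/(2T)}$. Otherwise, the absolute value of its derivative over $[n,n+N)$ is at least $\kappa^{4T}2^{N/(2T)-2}$. For large $N$ these bounds give \eqref{eq:H}.
\end{proof}

\begin{lem}
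Statements \ref{main2} and \ref{main3} of Theorem~\ref{t:main} are true.
\end{lem}
\begin{proof}
For statement \ref{main2}, use the blocks $[kT,(k+1)T)$. Assign controls by Lemma~\ref{l:select} in the order $k=0,1,-1,2,-2,\ldots$, and apply Lemma~\ref{l:glue}.

For statement \ref{main3}, let $p\geq p_0:=3T$ and cut $\ZZ/p\ZZ$ into at least three arcs with lengths in $[T,2T]$. Assign controls to the arcs one at a time by Lemma~\ref{l:select}, extend periodically, and apply Lemma~\ref{l:glue}. The resulting sequence is $pN$-hyperbolic by Lemma~\ref{l:basic}. Hence the composition over one period defines an $N$-hyperbolic constant sequence, and it is Axiom A by the same lemma. For the last assertion, note that $\{f\}$ is thin by Lemma~\ref{l:thin}.
\end{proof}

\begin{lem}
Statements \ref{main1} and \ref{main4} of Theorem~\ref{t:main} are true.
\end{lem}
\begin{proof}
Openness is part of Lemma~\ref{l:basic}. The set $\EE^\infty(M)$ is dense in $\EE^r(M)$. On the circle, a critical point $x_0$ can be restored after smoothing by adding a small multiple of $\sin2\pi(x-x_0)$. By compactness, every element of $\Seq^r(M)$ is therefore uniformly approximated by a sequence with values in a finite subset of $\EE^\infty(M)$. Such a set is thin, so statement \ref{main2} gives density.

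For statement \ref{main4}, let $g(x)=2x$ and $h(x)=2x-\frac3{4\pi}\sin2\pi x$. Both are coverings of $\TT$, and $h(0)=0$, $h'(0)=\frac12$. Take a sequence which contains, for every $N$, a run of $N$ copies of $h$ followed by $N$ copies of $g$. There is an interval $J$ around $0$ which every map $C^1$ close to $h$ sends into itself, with derivative of absolute value less than $1$. Every map $C^1$ close to $g$ has derivative greater than $1$ everywhere. So for every nearby sequence and every $N$, condition \eqref{eq:H} fails at the points of $J$ at the beginning of the corresponding run.
\end{proof}

\subsection{Proof of Theorem~\ref{t:fam}}
For statement 1, take a compactly supported $C^\infty$ function $\chi$ which equals $1$ near $J$. The maps $\chi P_n$ send a sufficiently large compact interval containing $J$ into a fixed compact subset of its interior. After an affine change of coordinate they lie in a compact subset of $\EE^\infty(I)$. Apply Lemma~\ref{l:thin} and Theorem~\ref{t:main}-\ref{main2}. Along orbit segments contained in $J$, the cutoff changes neither the orbit nor its derivative.

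For statement 2, choose $1<\alpha<\inf s_n$ and $\sup s_n<\beta<4$. Choose $\delta>0$ with $\alpha(1-\delta)>1$ and $\beta/4<1-\delta$, and let $J=[\delta,1-\delta]$. For $s\in[\alpha,\beta]$, the map $sx(1-x)$ sends $J$ into its interior, sends $(0,1)$ into $(0,1-\delta)$, and multiplies points of $(0,\delta)$ by at least $\alpha(1-\delta)$. So every orbit in $(0,1)$ enters $J$.

In the coordinate $\log x$, adding a constant $a$ to the map replaces $s$ by $e^as$. Hence Theorem~\ref{t:main}-\ref{main2} gives $\tilde s_n\in[\alpha,\beta]$, uniformly as close to $s_n$ as we wish, for which the sequence is hyperbolic in this coordinate. Returning to the coordinate $x$ changes the derivatives of all compositions by a bounded factor. This factor is absorbed by statement 1 of Lemma~\ref{l:basic}. \qed

\subsection{Proof of Theorem~\ref{t:forced}}

\begin{lem}
Statements \ref{f1} and \ref{f2} of Theorem~\ref{t:forced} are true.
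\end{lem}
\begin{proof}
Take $T$ and $N$ from Proposition~\ref{p:block} and Lemma~\ref{l:glue}, and take $\eta$ from Lemma~\ref{l:basic} for $\KK_\e$ and $N$. Approximate $\omega\mapsto f_\omega$ within $\eta$ by a map into $\KK$ with finitely many values, which is Borel in the first case and locally constant in the second. By statement 4 of Lemma~\ref{l:basic}, it suffices to treat this approximation. So we assume that $f_\omega$ takes finitely many values.

There is a finite partition $X=P_1\cup\cdots\cup P_s$, Borel in the first case and clopen in the second, such that $\omega$ and $\sigma^k\omega$ lie in different atoms whenever $0<k\leq2T$. In the second case, aperiodicity gives each point a clopen neighborhood disjoint from its first $2T$ images, and we use compactness. In the first case we use the theorem that a Borel graph with degrees at most $D$ on a standard Borel space has a proper Borel coloring with $D+1$ colors (\cite[Proposition 4.6]{KST}).

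Define
$$Y_0=\emptyset,\qquad Y_i=Y_{i-1}\cup\Bigl(P_i\setminus\bigcup_{|k|<T}\sigma^k(Y_{i-1})\Bigr),\qquad Y=Y_s .$$
Distinct visits of an orbit to $Y$ are at least $T$ steps apart, and every time is less than $T$ steps from a visit. So the visits cut each orbit into blocks with lengths in $[T,2T]$. Give a block the color $i$ if its initial point lies in $P_i$. Neighboring blocks have different colors.

Assign controls to all blocks of color $1$, then to all blocks of color $2$, and so on. In each block, use the lexicographically first value of $(\xi_1,\ldots,\xi_m)$ whose control is safe and compatible with the neighbors already treated. It exists by Lemma~\ref{l:select}. Let $a(\omega)$ be the constant thus assigned to the position $\omega$ on its orbit.

Only finitely many words and controls occur, so $a$ has finitely many values. By induction on the color, the control of a block depends only on the words and colors of the blocks at distance at most $s+1$ from it. Hence $a(\omega)$ is determined by the maps $f_{\sigma^k\omega}$ and the atoms containing $\sigma^k\omega$, for $k$ in a fixed finite range. Thus $a$ is Borel, respectively locally constant. Lemma~\ref{l:glue} shows that $(f_\omega+a(\omega))$ is hyperbolic over $\sigma$.
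\end{proof}

\begin{lem}
Statement \ref{f3} of Theorem~\ref{t:forced} is true.
\end{lem}
\begin{proof}
If $X$ is totally disconnected, approximate a given family by a locally constant family of $C^\infty$ maps and apply statement \ref{f2}.

Otherwise, let $Z\subset X$ be a connected set containing two distinct points $\omega_0,\omega_1$. Choose a continuous function $v:X\to[0.2,0.8]$ with $v(\omega_0)=0.2$ and $v(\omega_1)=0.8$. Using a partition of unity on $I$, choose a continuous family in $\EE^\infty(I)$ with
$$f_\omega(x)=v(\omega)-(x-0.1)^2\ \text{ on }[0,0.2],\qquad f_\omega(x)=3x-1\ \text{ on }J:=[0.4,0.6].$$
Let $(g_\omega)$ be a continuous family which is sufficiently $C^1$ close to $(f_\omega)$. Then $g_\omega(J)\supset J$ and $g_\omega'\geq2$ on $J$. By the contraction principle, there is a continuous $\varphi:X\to J$ with $g_\omega(\varphi(\omega))=\varphi(\sigma\omega)$.

The maximum $\psi(\omega)$ of $g_\omega$ on $[0,0.2]$ depends continuously on $\omega$ and is attained at an interior critical point. We have $\psi(\omega_0)<0.4$ and $\psi(\omega_1)>0.6$. Since $Z$ is connected, $\psi(\omega)=\varphi(\sigma\omega)$ for some $\omega\in Z$. For every $N$, the orbit of the corresponding critical point has derivative $0$ over its first $N$ steps and at least $2^N$ over the next $N$ steps. Hence $(g_\omega)$ is not hyperbolic over $\sigma$.
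\end{proof}

\end{document}
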